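\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator{\inte}{int}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}
\title{Liv\v{s}ic regularity for Sinai billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Liv\v{s}ic theorems for planar Sinai billiards with finite or infinite horizon. A piecewise $C^\sigma$ observable is a measurable coboundary if and only if its sums over non-grazing periodic orbits vanish, and the transfer function is then $C^\sigma$, even across the dense family of singularity curves. On a real-analytic table we determine all real-analytic coboundaries: they are the increments of functions of the velocity. The proofs rest on a regularity theorem of Journ\'e type for families of curves which may be arbitrarily short.
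\end{abstract}

\maketitle

\section{Introduction and statement of results}

A real function $f$ is a \emph{coboundary} for an ergodic transformation $T$ if $f=h\circ T-h$ almost everywhere for some measurable $h$. For volume-preserving Anosov systems this equation is well understood. Liv\v{s}ic \cite{Li71,Li72} showed that a H\"older function is a coboundary exactly when its sums over periodic orbits vanish, and that $h$ is then H\"older. Moreover $h$ is smooth when the data are smooth \cite{LMM86,Jo88} and analytic when they are analytic \cite{Ll97}. These theorems are what make it possible to check, for instance, that the variance in a central limit theorem is nonzero. Morris \cite{Mo25} recently derived the regularity of $h$ for non-invertible maps, including discontinuous ones, from the spectrum of a transfer operator, and left the invertible case open.

The basic invertible hyperbolic system with discontinuities is the Sinai billiard \cite{Si70}, and here the classical proofs fail. The singularity curves are dense, every open set contains arbitrarily short stable and unstable manifolds, and there is no local product structure. Earlier work on singular or non-uniformly hyperbolic invertible systems gives regularity of $h$ on Cantor sets or on sets of large measure \cite{Ll92,NS03,NT07,Po05}. Periodic orbits have been used to exclude particular billiard coboundaries \cite{BSC91}, and the difficulty of excluding them in general is noted, for random billiards, in \cite{DL25}. We know of no earlier proof that $h$ is even continuous. Placing $h$ in an anisotropic space such as that of \cite{DZ11} would not settle this, since such spaces contain discontinuous functions.

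In this article we obtain the whole Liv\v{s}ic theory for these billiards. The table is the complement in $\mathbb{R}^2/\mathbb{Z}^2$ of finitely many disjoint convex bodies with $C^\infty$ boundaries of positive curvature. We call their lifts to the plane \emph{scatterers}. A collision is described by the angle $\psi$ of the outward normal and by $\varphi\in[-\frac\pi2,\frac\pi2]$, its outgoing and incoming directions being
\[\theta^+=\psi+\varphi,\qquad \theta^-=\psi+\pi-\varphi.\]
The collisions form a finite union $M$ of cylinders, and those in $\partial M$ are called \emph{grazing}. The billiard map $T$ is a bijection of $M$ which preserves a probability measure $\mu$ equivalent to area. Let $M_0$ be obtained from $M$ by removing the grazing collisions whose line of motion meets the interior of no scatterer. There are finitely many of these, and none if the horizon is finite.

Let $\sigma>0$ be a non-integer. We call $f\colon M\to\mathbb{R}$ \emph{piecewise $C^\sigma$} if $f(x)=F_{O,O'}(x,Tx)$ whenever the flight from $x$ joins the scatterer $O$ to the scatterer $O'$, where the functions $F_{O,O'}$ are uniformly bounded in $C^\sigma(M\times M)$ modulo additive constants. This class contains $C^\sigma(M)$, the free flight time, and $g\circ T-g$ for every $g\in C^\sigma(M)$. Write $S_nf=\sum_{j=0}^{n-1}f\circ T^j$.

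\begin{theorem}\label{th:main}
For every Sinai billiard and every piecewise $C^\sigma$ function $f$ the following are equivalent:
\begin{enumerate}[(i)]
\item $f=h\circ T-h$ a.e.\ for some measurable $h\colon M\to\mathbb{R}$;
\item $S_nf(p)=0$ whenever $T^np=p$ and the orbit of $p$ has no grazing collision;
\item $f=g\circ T-g$ a.e.\ for some $g$ which is locally $C^\sigma$ on $M_0$.
\end{enumerate}
Every $h$ as in \textup{(i)} agrees a.e.\ with a function as in \textup{(iii)}.
\end{theorem}

There is no loss of regularity and no integrability hypothesis on $h$. If the hypothesis holds for every $\sigma$ then $g$ is $C^\infty$. Since $g$ is smooth where $T$ is discontinuous, coboundaries are much more constrained than in the Anosov case, and in the analytic class they can be listed.

\begin{theorem}\label{th:analytic}
Suppose that the scatterers and $f\colon M\to\mathbb{R}$ are real-analytic. Then $f$ is a coboundary if and only if $f=g(\theta^+)-g(\theta^-)$ for a real-analytic function $g$ on the circle.
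\end{theorem}

Thus every other analytic observable of mean zero has positive variance in the central limit theorem.

Both results come from a statement which involves no dynamics. Let $\HH=\{x\in\mathbb{R}^2\colon x_2\geq0\}$, and let $B(x,r)$ be the intersection of $\HH$ with the open disc of centre $x$ and radius $r$. Fix $a>1$, and let $\CC^u$ and $\CC^s$ be the closed cones of vectors with slope in $[1/a,a]$ and $[-a,-1/a]$ respectively. Let $\Omega$ be open in $\HH$. Suppose that to each $y\in\Omega$ we assign, measurably, \emph{leaves} $W^s(y),W^u(y)\subset\HH$ through $y$. Each leaf is the graph of a $C^\infty$ function of $x_1$ over a possibly degenerate interval, and is tangent to $\CC^s$ or $\CC^u$ respectively.

The \emph{reach} $\rho^s(y)$ is the supremum of those $\rho$ such that, on each side of $y$, the leaf $W^s(y)$ either attains horizontal distance $\rho$ from $y$ or ends on $\partial\HH$. We call $B(x,r)$ \emph{$(s,\varepsilon)$-good} if there is $m\in[-a,-1/a]$ such that, for all $y\in B(x,r)$ outside a set of area $\varepsilon r^2$, we have $\rho^s(y)\geq r$ and the slope of $W^s(y)$ at $y$ is within $\varepsilon$ of $m$. We define $\rho^u$ and $(u,\varepsilon)$-good balls in the same way.

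\begin{theorem}\label{th:abstract}
Let $z\in\Omega$ and $k=\lfloor\sigma\rfloor$. Suppose that the leaves have the following properties, and also those obtained by exchanging $s$ and $u$:
\begin{enumerate}[W1.]
\item The derivatives of each order of the leaves are uniformly bounded.
\item There is $C_0$ such that for every segment $I\subset\Omega$ with direction in $\CC^u$ and every $\rho>0$, the set $\{y\in I\colon\rho^s(y)<\rho\}$ has length at most $C_0\rho$.
\item For every $\varepsilon>0$ there is a neighbourhood $V$ of $z$ such that $B(x,r)$ is $(s,\varepsilon)$-good whenever $B(x,3ar)\subset V\setminus(z+\CC^s)$.
\item If $Z$ is a null set then $W^u(x)\cap W^s(y)\cap Z=\emptyset$ for a.e.\ $(x,y)\in\Omega^2$.
\end{enumerate}
Let $h\colon\Omega\to\mathbb{R}$ be measurable and satisfy:
\begin{enumerate}[F1.]
\item There are $K>0$ and $G\subset\Omega$ of full measure such that, for each $y\in G$ and each $W\in\{W^s(y),W^u(y)\}$, some polynomial $p$ of degree at most $k$ satisfies $|h(y')-p(y_1')|\leq K|y_1'-y_1|^\sigma$ for all $y'\in W\cap G$.
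\end{enumerate}
Then $h$ agrees a.e.\ with a $C^\sigma$ function on a neighbourhood of $z$.
\end{theorem}

For two continuous foliations this is Journ\'e's lemma \cite{Jo88}, from which we take the idea of interpolating along leaves. Its versions for Cantor sets \cite{Ll92,NT07} give regularity only in the sense of Whitney on those sets. Hypothesis W3 is a variant of Sinai's fundamental theorem \cite[\S5.13]{CM06} which also holds at singular points. We use the iteration of Campanato \cite{Ca64} in the compactness form of Caffarelli \cite{Ca89}, and we measure oscillation outside a small set as in \cite{St79}.

Theorem \ref{th:abstract} is proved in \S\ref{se:abstract} and Theorem \ref{th:main} in \S\ref{se:main}. Applications, including Theorem \ref{th:analytic}, are given in \S\ref{se:ex}. Our arguments are two-dimensional and do not use transfer operators, so they do not give the abstract statement on anisotropic spaces proposed in \cite{Mo25}.

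\section{Proof of Theorem \ref{th:abstract}}\label{se:abstract}

\subsection{Fundamentals: rescaling}
We may assume that $\Omega$ is bounded, and we write $\|P\|$ for the $C^k$ norm of a polynomial $P$ on $\Omega$. We will use the following fact, which holds by compactness because a nonzero polynomial has a null zero set.
\begin{enumerate}[(R)]
\item A polynomial of degree at most $D$ which is bounded by $1$ on a subset of the unit disc of area $\gamma>0$ has coefficients bounded in terms of $D$ and $\gamma$.
\end{enumerate}
We say that $P$ is \emph{$(A,\delta)$-close to $h$ on $B(x,r)$} if $\deg P\leq k$ and $|h-P|\leq Ar^\sigma$ on $B(x,r)$ outside a set of area $\delta r^2$.

A \emph{rescaled sequence} is a sequence of functions
\[v_j(\xi)=\frac{(h-P_j)(x_j+r_j\xi)}{A_jr_j^\sigma}\]
where $x_j\to z$, $r_j\to0$, $A_j\to\infty$, $\deg P_j\leq k$ and $\|P_j\|\leq A_j$. We transport the leaves, the balls and the set $G$ to the variable $\xi$ without changing notation. This affects neither W2 nor the goodness of balls. After passing to a subsequence, the rescaled half-planes converge to a plane or half-plane $\HH_\infty\ni0$.

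By W1 the rescaled leaves have curvature $O(r_j)$. By W1 and F1, on a bounded part of a leaf of a point of $G$,
\begin{equation}\label{eq:leaf}
v_j(\xi)=p(\xi_1)+O\big(K/A_j+r_j^{k+1-\sigma}\big)=p(\xi_1)+o(1)\qquad(\xi\in G).
\end{equation}
Here $p$ is a polynomial of degree at most $k$ which depends on $j$ and on the leaf, and the error is uniform. We have no bound on $p$ at this stage.

\subsection{Limits on good balls}

\begin{lemma}\label{le:limit}
There are $c\in(0,1)$, $D$ and $C$, depending only on $a$, $C_0$ and $k$, with the following property. Let $(v_j)$ be a rescaled sequence and let $\xi_0$ be either $0$ or an interior point of $\HH_\infty$. Suppose that at the $j$th stage $B(\xi_0,\rho)$ is $(s,\varepsilon_j)$-good, where $0<\varepsilon_j\to0$. Suppose also that there are $A,\gamma>0$ such that each $|v_j|$ is at most $A$ on a subset of $B(\xi_0,c\rho)$ of area $\gamma$.

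Then a subsequence of $(v_j)$ converges in measure on $B(\xi_0,c\rho)$ to $Q/\Delta$, where $Q$ and $\Delta$ are polynomials of degree at most $D$ and $C^{-1}\leq|\Delta|\leq C$ on the disc of radius $c\rho$ about $\xi_0$. If the balls are also $(u,\varepsilon_j)$-good then $\Delta$ is constant. The same holds with $s$ and $u$ exchanged.
\end{lemma}

\begin{proof}
We normalise so that $\xi_0=0$ and $\rho=1$, and pass to subsequences freely. Assume that the slopes in the definition of goodness converge to $m$, and put $X=\xi_1$ and $Y=\xi_2-m\xi_1$. On the upward ray of the line $Y=0$, between distances $\frac14$ and $\frac12$ from $0$, choose segments $I_0,\dots,I_k$ whose lengths and mutual distances are at least $1/(8k+8)$. Their distance from $\partial\HH_\infty$ is bounded below in terms of $a$.

Fix $\eta>0$ small in terms of $a$, $C_0$ and $k$. Applying W2 to translates of $I_i$, we see that the points within $\sqrt{\varepsilon_j}$ of $I_i$ with $\rho^u\geq\eta$ have area at least a constant times $\sqrt{\varepsilon_j}$. By W4 we can choose such a point $y_{i,j}\in G$ whose unstable leaf meets $W^s(y)$ only in points of $G$, for a.e.\ $y$. If the balls are also $(u,\varepsilon_j)$-good then we choose $y_{i,j}$ outside the corresponding exceptional set, which has area at most $\varepsilon_j$.

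Let $U_{i,j}$ be the part of $W^u(y_{i,j})$ within horizontal distance $\eta$ of $y_{i,j}$. These curves converge to segments $X=X_i(Y)$, where each $X_i$ is a non-constant affine function defined at least for $|Y|\leq\eta/a$. Since $\eta$ is small, the differences $|X_i(Y)-X_l(Y)|$ with $i\neq l$ are bounded above and below by positive constants. In the $u$-good case the segments are parallel, so these differences are constant. Choose $c$ much smaller than $\eta$, so that in particular $|Y|<\eta/a$ on the disc of radius $c$.

Let $p_{i,j}$ be the polynomial given by \eqref{eq:leaf} on $U_{i,j}$, and let $N_j$ be $1$ plus the largest modulus of a coefficient of $p_{0,j},\dots,p_{k,j}$. Assume that $p_{i,j}/N_j\to p_i$, and define
\[w(X,Y)=\sum_{i=0}^kp_i(X_i(Y))\prod_{l\neq i}\frac{X-X_l(Y)}{X_i(Y)-X_l(Y)}.\]
This has the required form $Q/\Delta$, with $\Delta=\prod_{i<l}(X_i(Y)-X_l(Y))$.

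We claim that $v_j/N_j\to w$ in measure on $B(0,c)$. For $y\in B(0,c)\cap G$ outside a set of area $\varepsilon_j$, the leaf $W^s(y)$ extends upwards to horizontal distance $1$ and stays within $o(1)$ of the line $Y=Y(y)$. It therefore crosses each $U_{i,j}$ within $o(1)$ of the point $(X_i(Y(y)),Y(y))$, and for a.e.\ $y$ these crossings belong to $G$. Let $q$ be the polynomial given by \eqref{eq:leaf} on $W^s(y)$. At the $i$th crossing, $q/N_j$ equals $p_i(X_i(Y(y)))+o(1)$. The $k+1$ crossings are well separated, so Lagrange interpolation gives
\[v_j(y)/N_j=q(X(y))/N_j+o(1)=w(y)+o(1)\]
uniformly in these $y$. This proves the claim.

If $N_j\to\infty$ then some $p_i$ is nonzero, so the rational function $w$ is nonzero. But $v_j/N_j\to0$ on sets of area $\gamma$, which forces $w$ to vanish on a set of positive area. This is a contradiction, so we may assume that $N_j$ converges, and the lemma follows.
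\end{proof}

\subsection{Improving a polynomial approximation}
Put $\delta_0=c^2/2$. The next lemma applies to good balls, and also to balls centred at $z$, which need not be good for either family.

\begin{lemma}\label{le:improve}
There are $\kappa\in(0,1)$ and $C_1$ such that for every $\delta>0$ there is $\varepsilon>0$ with the following property. Let $|x-z|\leq\varepsilon$, $r\leq\varepsilon$ and $A\geq1/\varepsilon$, and suppose that $x=z$ or that $B(x,r)$ is $(s,\varepsilon)$-good or $(u,\varepsilon)$-good. If $\|P\|\leq A$ and $P$ is $(A,\delta_0)$-close to $h$ on $B(x,r)$, then some $P'$ with $\|P'-P\|\leq C_1Ar^{\sigma-k}$ is $(A,\delta)$-close to $h$ on $B(x,\kappa r)$.
\end{lemma}

\begin{proof}
Consider data $x_j,r_j,A_j,P_j$ which satisfy the hypotheses with $\varepsilon=\varepsilon_j\to0$, and form the rescaled sequence. Since $B(0,c)$ has area at least $\pi c^2/2$, we have $|v_j|\leq1$ on a subset of $B(0,c)$ of area $c^2$. We claim that a subsequence converges in measure on $B(0,c)$ to a function $w=Q/\Delta$ as in Lemma \ref{le:limit}. If infinitely many of the balls are good then this is that lemma, so assume that $x_j=z$ for all $j$.

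Each $\xi_0\in\inte\HH_\infty\setminus\{0\}$ lies outside $\CC^s$ or outside $\CC^u$. By W3, a small ball $B(\xi_0,\rho)$ is then $(s,\varepsilon'_j)$-good for all large $j$, or $(u,\varepsilon_j')$-good for all large $j$, with $\varepsilon_j'\to0$. Both hold if $\xi_0$ is on the vertical axis. Cover the connected set $\inte\HH_\infty\setminus\{0\}$ by countably many of the balls $B(\xi_0,c\rho)$, including one centred on the positive vertical axis.

Finitely many of these balls cover $B(0,c)$ up to area $c^2/2$. Along a subsequence, therefore, the boundedness hypothesis of Lemma \ref{le:limit} holds on one of them. Convergence in measure on one ball gives that hypothesis on every ball which overlaps it. By a diagonal argument, a subsequence converges in measure on every ball of the cover. The limits are rational functions which agree on overlaps, so they are all the same rational function. On the ball centred on the vertical axis this function is a polynomial of degree at most $D$. The claim follows, with $\Delta=1$.

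In either case $|w|\leq1$ on a set of area $c^2$. By (R), the $C^{k+1}$ norm of $w$ on the disc of radius $c$ is at most a constant depending only on $a$, $C_0$ and $k$. Let $R$ be the Taylor polynomial of $w$ of degree $k$ at $0$. Since $\sigma<k+1$, we can fix $\kappa\leq c$, independently of the sequence, such that $|w-R|\leq\kappa^\sigma/2$ on $B(0,\kappa)$. For every $\delta>0$ and all large $j$ in the subsequence, the polynomial
\[P_j'(x)=P_j(x)+A_jr_j^\sigma R\big((x-x_j)/r_j\big)\]
then satisfies the conclusion, with $C_1$ independent of the sequence. If the lemma failed for these $\kappa$ and $C_1$ and some $\delta$, a sequence of counterexamples would contradict this.
\end{proof}

\subsection{Completion of the proof}
Choose $c_1\in(0,1)$ such that every $x$ is at distance at least $c_1|x-z|$ from one of the cones $z+\CC^s$ and $z+\CC^u$. Fix $l$ with $3a\kappa^l<c_1\kappa/2$, put $\delta=\kappa^{2l+4}\min\{\delta_0,10^{-3}\}$, and let $\varepsilon$ be given by Lemma \ref{le:improve}. Put $r_n=\kappa^nr_0$, where $r_0\leq\varepsilon$ is so small that $C_1\sum_{n\geq0}r_n^{\sigma-k}\leq\frac12$.

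Since $h$ is measurable, the zero polynomial is $(A,\delta_0)$-close to $h$ on $B(z,r_0)$ for some $A\geq1/\varepsilon$. Iterating Lemma \ref{le:improve} at $z$, we obtain for each $n\geq1$ a polynomial $P_n$ with $\|P_n\|\leq A/2$ which is $(A,\delta)$-close to $h$ on $B(z,r_n)$.

Now suppose that $r_{m+1}/2<|x-z|\leq r_m/2$ with $m$ large. By W3 and the choice of $l$, each $B(x,r_n)$ with $n\geq m+l$ is $(s,\varepsilon)$-good or $(u,\varepsilon)$-good. The polynomial $P_m$ is $(A',\delta_0)$-close to $h$ on $B(x,r_{m+l})$, where $A'=\kappa^{-l\sigma}A$. Iterating Lemma \ref{le:improve} at $x$, we obtain for each $n>m+l$ a polynomial which is $(A',\delta)$-close to $h$ on $B(x,r_n)$.

Let $r\leq r_1/2$. If $r\leq r_{m+l+1}$ then $B(x,r)$ lies in a ball of the second family with radius at most $r/\kappa$. Otherwise $r+|x-z|\leq\kappa^{-l-1}r$, and $B(x,r)$ lies in a ball of the first family with radius at most $\kappa^{-l-2}r$. Hence there is a constant $A''$ such that, for all $x$ near $z$ (including $z$) and all $r\leq r_1/2$, some $P_{x,r}$ is $(A'',10^{-3})$-close to $h$ on $B(x,r)$.

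If $B(x',r')\subset B(x,r)$ and $r'\geq r/4$, then $|P_{x,r}-P_{x',r'}|\leq2A''r^\sigma$ on at least half of $B(x',r')$. By (R),
\[|\partial^\beta(P_{x,r}-P_{x',r'})(x')|\leq Cr^{\sigma-|\beta|}\qquad(|\beta|\leq k).\]
Summing over dyadic radii shows that $P_{x,r}$ converges as $r\to0$ to a polynomial $P_x$, with $|\partial^\beta(P_x-P_{x,r})(x)|\leq Cr^{\sigma-|\beta|}$. Taking $r=4|x-x'|$ and $r'=r/2$ then gives
\[|\partial^\beta(P_x-P_{x'})(x')|\leq C|x-x'|^{\sigma-|\beta|}.\]
These are Whitney's conditions, so $g(x):=P_x(x)$ is $C^\sigma$ near $z$. Finally $g=h$ at every point where $h$ is approximately continuous, and hence almost everywhere. \qed

\section{Proof of Theorem \ref{th:main}}\label{se:main}

\subsection{Fundamentals: known properties of the billiard}
Let $\tau_{\min}>0$ be the least distance between scatterers. The \emph{homogeneity strips} are the sets $(m+1)^{-2}\leq\frac\pi2-|\varphi|\leq m^{-2}$ for large $m$, together with the remaining central strip. The \emph{homogeneous stable manifold} of $y$ is the curve through $y$ whose points visit the same scatterers and strips as $y$ at all future times. Such curves contract at a uniform exponential rate. Let $\rho_H(y)$ be the distance along this curve from $y$ to its nearer end; it is positive a.e. We use the following facts, which hold for finite and infinite horizon. \emph{Unstable curves} are meant in the sense of \cite{CM06}.
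\begin{enumerate}[B1.]
\item The measure $\mu$ is ergodic \cite{Si70}, \cite[Chapter 6]{CM06}.
\item If $W$ is an unstable curve in one homogeneity strip, then the length of $\{y\in W\colon\rho_H(y)<\varepsilon\}$ is at most $C\varepsilon$, where $C$ depends only on the table and on a bound for the curvature of $W$ \cite[\S5.12]{CM06}.
\item A null set meets the homogeneous unstable manifold of a.e.\ point in a set of length zero. The points whose homogeneous stable manifold meets a given subset of length zero of an unstable curve form a null set \cite[Chapter 5]{CM06}.
\end{enumerate}
The map $(\psi,\varphi)\mapsto(\psi,-\varphi)$ conjugates $T$ to $T^{-1}$ and preserves $M_0$, so it will be enough to discuss stable leaves.

We also note that near a point $z\in M_0$ the first $N$ flights have bounded length, for every $N$. Otherwise we could take a limit of orbits up to their first unbounded flight. This would give a finite trajectory from $z$ ending in a ray which meets the interior of no scatterer. Such a ray has rational direction, so its whole line misses these interiors. Working backwards, every collision of the limiting trajectory would be grazing and on this line, contradicting $z\in M_0$.

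\subsection{The flight equations}
The derivative of $T$ is unbounded near grazing collisions. We avoid this by taking the directions of the flights as unknowns.

Consider an orbit $x_n=(\psi_n,\varphi_n)$ in the plane with scatterers $O_n$. Let $\theta_n$ and $\tau_n$ be the direction and length of flight $n$, which joins $x_n$ to $x_{n+1}$. If each $\theta_n$ is changed by a small amount $u_n$, then the law of reflection replaces $x_n$ by
\[x_n(u)=\big(\psi_n+\tfrac12(u_{n-1}+u_n),\ \varphi_n+\tfrac12(u_n-u_{n-1})\big).\]
Let $q_n(u)\in\partial O_n$ be the point with this normal direction, and write $e^\perp(\theta)=(-\sin\theta,\cos\theta)$. The segment from $q_n(u)$ to $q_{n+1}(u)$ has direction $\theta_n+u_n$ exactly when
\begin{equation}\label{eq:flight}
\Phi_n(u_{n-1},u_n,u_{n+1}):=\tau_n^{-1}\big\langle q_n(u)-q_{n+1}(u),\,e^\perp(\theta_n+u_n)\big\rangle=0.
\end{equation}
The derivatives of $\Phi_n$ of each order are bounded, uniformly in $n$ and in the orbit.

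Put $\alpha_n=\frac12R_n\cos\varphi_n\geq0$, where $R_n$ is the radius of curvature at the collision. The derivative of the boundary point with respect to $\psi$ is $R\,e^\perp(\psi)$, so the linearisation of \eqref{eq:flight} is
\begin{equation}\label{eq:linear}
w_n+\frac{\alpha_n}{\tau_n}(w_{n-1}+w_n)+\frac{\alpha_{n+1}}{\tau_n}(w_n+w_{n+1})=0.
\end{equation}
This system is uniformly diagonally dominant, even at grazing collisions.

Fix $\lambda<1$, larger than the contraction rate of homogeneous stable manifolds, such that $4\alpha_n(\lambda^{-1}-1)\leq\tau_{\min}$ always. Consider a norm $\sup_n|w_n|/\omega_n$, where $\omega_n\leq1$ and $\lambda\leq\omega_{n+1}/\omega_n\leq\lambda^{-1}$. In each row of \eqref{eq:linear}, the diagonal coefficient exceeds the weighted sum of the other two by at least $\frac12$. Hence the operator in \eqref{eq:linear} is uniformly invertible in this norm, on any interval of indices with prescribed boundary values. The implicit function theorem therefore applies to \eqref{eq:flight} with uniform constants. Taking $\omega_n=\lambda^n$, dominance also shows that a solution of \eqref{eq:linear} for $n\geq0$ with finite norm attains its weighted supremum at $n=-1$, so that
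\begin{equation}\label{eq:stable}
|w_n|\leq\lambda^{n+1}|w_{-1}|.
\end{equation}

Fix $a>(1+\lambda)/(1-\lambda)$ and use the coordinates $(\psi,\varphi)$. The vector $\frac12(w_{-1}+w_0,w_0-w_{-1})$ lies in the interior of $\CC^s$ if $w_{-1}\neq0$ and $|w_0|\leq\lambda|w_{-1}|$. If instead it is a nonzero vector in $\CC^u$, then $|w_{-1}|<|w_0|$, and \eqref{eq:linear} gives inductively
\begin{equation}\label{eq:unstable}
|w_n|\leq\frac{\alpha_{n+1}}{\tau_n+\alpha_{n+1}}|w_{n+1}|\leq\lambda|w_{n+1}|\qquad(n\geq0).
\end{equation}

\begin{lemma}\label{le:tail}
Let $N\geq1$, and let $I$ be a segment with direction in $\CC^u$ such that $T^nI\subset\inte M$ for $1\leq n\leq N$. Then $\{y\in I\colon\rho_H(T^Ny)<\varepsilon\}$ has length at most $C\lambda^N\varepsilon$, with $C$ independent of $I$, $N$ and $\varepsilon$.
\end{lemma}

\begin{proof}
The image $T^NI$ is an unstable curve. Locally it is found by solving \eqref{eq:flight} for $0\leq n<N$, with $u_N$ prescribed and with $u_{-1}$ a fixed multiple of $u_0$ by a factor of modulus less than $1$. This system is still diagonally dominant, so the curvature of $T^NI$ is uniformly bounded. Being monotone, the curve meets each homogeneity strip in at most one arc. By \eqref{eq:unstable}, the derivative of $T^{-N}$ along it is at most $C\lambda^N\cos\varphi$, which is at most $C\lambda^Nm^{-2}$ on the $m$th strip. Apply B2 on each arc and sum over $m$.
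\end{proof}

\subsection{The leaves and the function $h$}
Let $y=x_0\in M$. Solving \eqref{eq:flight} for $n\geq0$ with $u_{-1}=t$ and $\omega_n=\lambda^n$, we obtain curves $x_n(t)$, defined for $|t|\leq t_0$, such that
\begin{equation}\label{eq:bounds}
|x_n^{(i)}(t)|\leq C_i\lambda^n\qquad(i\geq1).
\end{equation}
The constants $t_0$ and $C_i$ do not depend on $y$.

Call $t$ \emph{admissible} if $x_0(t)\in M$ and each perturbed segment is a true flight ending in a non-grazing collision. In that case $T^nx_0(t)=x_n(t)$ for all $n\geq0$. Let $W^s(y)$ be the image under $x_0(\cdot)$ of the largest interval of admissible parameters containing $0$, or $\{y\}$ if $0$ is not admissible. By \eqref{eq:stable}, this curve is tangent to $\CC^s$ and satisfies $d\psi/dt\geq(1-\lambda)/2$. With \eqref{eq:bounds} this gives W1. (Uniform smoothness of billiard stable manifolds is known; see \cite{Ch06}.)

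If $t_0$ is small enough, the uniqueness in the implicit function theorem gives a constant $C_2$ with the following property.
\begin{enumerate}[(U)]
\item If $\rho_H(T^Ny)>C_2\lambda^N|t|$ then $x_N(t)$ lies on the homogeneous stable manifold of $T^Ny$, and $x_n(t)=T^{n-N}x_N(t)$ for all $n\geq N$.
\end{enumerate}
By Poincar\'e recurrence, for a.e.\ $y$ some $T^NW^s(y)$ is therefore contained in a homogeneous stable manifold, and likewise for unstable leaves. The iterates involved are diffeomorphisms on these leaves and preserve null sets, so W4 follows from B3.

Now let $h$ be as in Theorem \ref{th:main}(i). By Lusin's theorem, $h$ is continuous on a compact set of measure greater than $\frac12$. Let $G$ be the set of points whose orbit satisfies the coboundary equation at every step and visits this compact set with frequency greater than $\frac12$ in both time directions. By B1, $G$ has full measure. If $y\in G$ and $y'\in W^s(y)\cap G$, then the two orbits visit the compact set simultaneously infinitely often. Along those times $h(T^ny')-h(T^ny)\to0$, so
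\begin{equation}\label{eq:hopf}
h(y')=h(y)+\sum_{n=0}^\infty\big(f(T^ny)-f(T^ny')\big).
\end{equation}
For $y'=x_0(t)$ we have $f(T^ny')=F_{O_n,O_{n+1}}(x_n(t),x_{n+1}(t))$. By \eqref{eq:bounds}, the $n$th term of the series has $C^\sigma$ norm $O(\lambda^{n\min\{\sigma,1\}})$ as a function of $t$. Taylor's theorem now gives F1.

\subsection{The length and direction of the leaves}
Fix $z\in M_0$ and a small neighbourhood $\Omega$ of $z$. We regard $\Omega$ as a subset of $\HH$, after a translation and if necessary a rotation through $\pi$.

We first verify W2, for which we may assume that $\rho$ is small. Flights from $\Omega$ come near only finitely many scatterers. Let $O'$ be one which they almost touch tangentially, other than the scatterer from which they start. The signed distance from the outgoing line to the nearby parallel tangent of $O'$ has differential $\pm(R\cos\varphi\,d\psi+b\,d\theta^+)$, where $b\geq\tau_{\min}/2$ is the distance along the line to the point of tangency. On a segment $I$ with direction in $\CC^u$, the forms $d\psi$ and $d\theta^+$ have the same sign. The signed distance is therefore monotone on $I$, with derivative bounded away from $0$.

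It follows that $I$ is cut into boundedly many segments on which $T$ is non-grazing. It also follows that the points of $I$ whose flight passes within $C\rho$ of a third scatterer have total length $O(\rho)$. By Lemma \ref{le:tail} with $N=1$, so do the points with $\rho_H(Ty)<C\rho$. For any other $y$, provided that $C$ is large, (U) and \eqref{eq:bounds} show that the parameters $|t|\leq2\rho/(1-\lambda)$ are admissible for as long as $x_0(t)$ stays in $M$. Hence $\rho^s(y)\geq\rho$, and W2 holds.

For W3, let $\Sigma_N$ be the set of $x$ such that $T^nx$ is grazing for some $1\leq n\leq N$. We claim that near $z$ this set lies in $z+\CC^s$. If not, take $x^j\to z$ in $\Sigma_N\setminus(z+\CC^s)$. We may assume that $T^nx^j$ is grazing for a fixed $n$, that the first $n$ flights join fixed scatterers, and that they converge. Write these trajectories as perturbations $(u^j_{-1},\dots,u^j_n)$ of the limiting one; then $u_n^j=u_{n-1}^j$. After normalisation, a subsequence converges to a nonzero solution $w$ of \eqref{eq:linear} for flights $0,\dots,n-1$, with $w_n=w_{n-1}$. Since $\alpha_n=0$, the last equation does not involve $w_n$, and \eqref{eq:stable} holds for the indices below $n$. Thus $w_{-1}\neq0$ and the direction of $x^j-z$ tends to the interior of $\CC^s$. This contradiction proves the claim.

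Given $\varepsilon>0$, take $N$ large and then a small neighbourhood $V$ of $z$. Suppose that $B^+=B(x,3ar)\subset V\setminus(z+\CC^s)$. By the claim, $T,\dots,T^N$ are continuous and non-grazing on $B^+$, and visit fixed scatterers. Apply Lemma \ref{le:tail} to parallel segments filling $B(x,r)$. This shows that $\rho_H(T^Ny)>2C_2r/(1-\lambda)$ for all $y\in B(x,r)$ outside a set of area $C\lambda^Nr^2\leq\varepsilon r^2$.

Fix such a $y$. By (U), the perturbed flights from the $N$th onwards are true flights for $|t|\leq2r/(1-\lambda)$. Suppose that $W^s(y)$ ended in $\inte M$ before attaining horizontal distance $r$. Its endpoint $x_0(t)$ would lie in $B^+$, so by continuity $x_n(t)=T^nx_0(t)$ for $n\leq N$. The first $N$ perturbed flights would then be true flights with non-grazing ends. This is an open condition, so the leaf would extend further. Hence $\rho^s(y)\geq r$.

Finally, the slope of $W^s(y)$ at $y$ is determined by the value $w_0$ of the solution of \eqref{eq:linear} with $w_{-1}=1$. The first $N$ flights from $V$ have finitely many possible itineraries, and for each itinerary they depend uniformly continuously on the initial point. So for two points of $B^+$, the coefficients in the first $N$ equations differ by an amount which tends to $0$ with the diameter of $V$. In the remaining equations both solutions are $O(\lambda^N)$. By invertibility in the unweighted norm, the two slopes differ by less than $\varepsilon$. This proves W3.

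Theorem \ref{th:abstract} now applies at every $z\in M_0$. This proves that (i) implies (iii), and also the last assertion of Theorem \ref{th:main}.

\subsection{Completion of the proof}
If (iii) holds then by continuity $f(x)=g(Tx)-g(x)$ whenever $x$ and $Tx$ are non-grazing, which gives (ii). It remains to show that (ii) implies (i). We use a closing argument of the kind introduced in \cite{Ka80}.

Let $d(x)$ be the minimum of $\cos\varphi(x)$ and the distance from the flight of $x$ to the scatterers other than the two which it joins. The measure $\mu$ is induced by the invariant measure on lines, and the lines which miss a given scatterer by less than $\varepsilon$ have measure $O(\varepsilon)$. Hence $\mu(d<\varepsilon)=O(\varepsilon)$. For small $b>0$, therefore, the set of $y$ such that $d(T^jy)\geq b\lambda^{|j|}$ for all $j\in\mathbb{Z}$ has positive measure. Choose a subset $A$ of it with positive measure and with diameter $\eta$ much smaller than $b$.

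Suppose that $y,T^ny\in A$ with $n\geq1$. Repeat the directions $\theta_0,\dots,\theta_{n-1}$ of the orbit of $y$ periodically, and repeat the scatterers by translation. The resulting sequence satisfies the flight equations, except for errors $O(\eta)$ at the indices congruent to $0$ or $-1$ modulo $n$. Use the weights $\omega_j=\lambda^{\operatorname{dist}(j,n\mathbb{Z})}$. The implicit function theorem gives an exact solution at distance $O(\eta\omega_j)$ in the $j$th place, and by uniqueness it is periodic. Since $d(T^jy)\geq b\omega_j$ for $0\leq j\leq n$, this solution is a true non-grazing periodic orbit $p$ with the same scatterers as $y$. By (ii),
\[|S_nf(y)|=|S_nf(y)-S_nf(p)|\leq C\sum_{j=0}^{n}\omega_j^{\min\{\sigma,1\}}\leq C'.\]
By ergodicity, the measurable function
\[h(y)=-\limsup_{n\to\infty,\ T^ny\in A}S_nf(y)\]
is therefore finite a.e. It satisfies $f=h\circ T-h$, and the proof is complete. \qed

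\section{Examples}\label{se:ex}

\subsection{Grazing collisions and the central limit theorem}
If $f\colon M\to\mathbb{R}$ is H\"older with mean zero, then $S_nf/\sqrt n$ converges in distribution to a normal law, whose variance vanishes only if $f$ is a coboundary \cite[Chapter 7]{CM06}. The discontinuities of $T$ give a test for this which requires no orbit to be computed.

\begin{theorem}
A H\"older function $f\colon M\to\mathbb{R}$ which is a coboundary vanishes on $\partial M$. In particular, every nonzero H\"older function of the position alone which has mean zero has positive variance.
\end{theorem}

\begin{proof}
Let $g$ be given by Theorem \ref{th:main}. For all but countably many $y\in\partial M$, the collisions $x=T^{-1}y$ and $Ty$ are non-grazing, and then $y\in M_0$. As $x'\to x$, the point $Tx'$ tends to $y$ if the flight hits the scatterer of $y$, and to $Ty$ if it misses. Hence $g(y)=g(x)+f(x)=g(Ty)$. Since $T$ is continuous at $y$, we also have $f(y)=g(Ty)-g(y)$. So $f(y)=0$, and by continuity $f=0$ on $\partial M$.
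\end{proof}

\subsection{The billiard flow}

\begin{theorem}
Let $\phi^t$ be the flow of a Sinai billiard with finite horizon, and let $F$ be a $C^\sigma$ function of position and direction on the torus. Then $F$ has zero integral over every non-grazing periodic orbit if and only if some measurable $H$ satisfies $H\circ\phi^t-H=\int_0^tF\circ\phi^{t'}dt'$ a.e.\ for each $t$. Every such $H$ agrees a.e.\ with a function which is locally $C^\sigma$ over the interior of the table, away from the finitely many flights which are grazing at both ends.
\end{theorem}

\begin{proof}
Let $f(x)$ be the integral of $F$ over the flight from $x$. This function is piecewise $C^\sigma$. Measurable solutions $H$ correspond to measurable solutions $h$ of $f=h\circ T-h$: the value of $H$ is the value of $h$ at the last collision plus the integral of $F$ since then. Equivalently, it is the value of $h$ at the next collision minus the integral of $F$ until then. The last or next collision depends smoothly on the point wherever that collision is non-grazing, so Theorem \ref{th:main} gives the result.
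\end{proof}

\subsection{Real-analytic tables}

\begin{proof}[Proof of Theorem \ref{th:analytic}]
If $f=g(\theta^+)-g(\theta^-)$ then $h=g(\theta^-)$ solves the equation. Conversely let $f$ be a coboundary. By Theorem \ref{th:main} we may take $h$ to be $C^\infty$ on $\inte M$.

Call $y$ \emph{typical} if its orbit is non-grazing and is dense in both time directions; almost every point is typical. The equations \eqref{eq:flight} are now analytic, so the curves $x_n(t)$ extend holomorphically to a fixed disc, where they still satisfy \eqref{eq:bounds}. For typical $y$, the continuity of $h$ gives \eqref{eq:hopf} at every point of $W^s(y)\cap\inte M$. Thus $h$ is analytic along both leaves of every typical point. Let $U$ be the open set of points of $\inte M$ near which $h$ is analytic.

\emph{Step 1: $U$ is nonempty.} A shortest segment between two scatterers gives a hyperbolic point $p$ of period two. By Moser's theorem \cite{Mo56} on analytic area-preserving maps, there are analytic coordinates at $p$ in which
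\[T^2(\xi,\eta)=\big(\Lambda(\xi\eta)\xi,\ \Lambda(\xi\eta)^{-1}\eta\big),\qquad|\Lambda(0)|>1.\]
Write $S_2f=F_0+\sum_{m\geq1}(\xi^mF_m+\eta^mF_{-m})$, where each $F_m$ is a function of $\xi\eta$. The series
\[h_0=\sum_{m\geq1}\left(\frac{\xi^mF_m}{\Lambda^m-1}+\frac{\eta^mF_{-m}}{\Lambda^{-m}-1}\right)\]
converges near $p$, and the smooth function $u=h-h_0$ satisfies $u\circ T^2-u=F_0$. Comparing Taylor series shows that $F_0=0$, and that the Taylor series of $u$ at $p$ is a formal series $\hat u(\xi\eta)$.

A point near $p$ with $\xi\eta\neq0$ can be moved by a power of $T^2$ to within $O(|\xi\eta|^{1/2})$ of $p$, without leaving a fixed neighbourhood. This changes neither $u$ nor $\xi\eta$. Hence $\hat u(\xi\eta)$ is the asymptotic expansion of $u$ as $\xi\eta\to0$, uniformly near $p$.

Consider a short arc of the stable axis $\xi=0$, of length $\ell$. It lies within $O(\ell^2)$ of its chord. Applying W2 to translates of the chord by $O(\ell^2)$, we find a set of positive measure of points close to the arc whose unstable leaves cross it. In particular some typical unstable leaf crosses the axis at a point $p'\neq p$. On that leaf, $\xi\eta$ is an analytic coordinate near $p'$ and $u$ is analytic. So the series $\hat u$ converges.

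Thus $\hat h=h_0+\hat u(\xi\eta)$ is analytic on a small $(\psi,\varphi)$-rectangle $\Omega$ centred at $p'$, and $h-\hat h$ vanishes to infinite order on the stable axis. Leaves are monotone, so they meet $\Omega$ in connected sets. If a typical leaf contains a point of $\Omega$ where $h-\hat h$ vanishes to infinite order, then $h=\hat h$ on the whole of its intersection with $\Omega$. By the previous paragraph, the set $E=\{x\in\Omega\colon h(x)=\hat h(x)\}$ therefore has positive measure.

A smooth function vanishes to infinite order at a.e.\ point of its zero set. Let $G$ consist of the typical points of $\Omega$, excluding the null set of points of $E$ where this fails for $h-\hat h$. Then $\mathbf{1}_E$ is constant on $W\cap G$ for every leaf $W$ of a point of $G$. By Theorem \ref{th:abstract}, $\mathbf{1}_E$ agrees a.e.\ with a continuous function on $\Omega$. As $E$ is closed in $\Omega$ and has positive measure, $E=\Omega$. Hence $\Omega\subset U$.

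\emph{Step 2: the set $Z=\inte M\setminus U$ is zero-dimensional.} If $y$ is typical then $T^nW^s(y)\subset U$ for some $n$. The identity $h=h\circ T^n-S_nf$ then shows that $W^s(y)$ misses $Z$, and similarly so does $W^u(y)$.

Suppose that $Z$ contains a continuum $\Gamma$ with more than one point, and let $\varepsilon$ be small. Apply W3 at a point of $\Gamma$. This gives another point $x\in\Gamma$ such that all small balls $B(x,r)$ are, say, $(s,\varepsilon)$-good. Let $L$ be the line through $x$ with the corresponding slope. By goodness, there are typical stable leaves which run along $L$ across the ball, one on each side of $L$, at distance of order $\varepsilon^{1/3}r$. By W2 there are typical unstable leaves which cross $L$ on either side of $x$, at distance between $r/4$ and $r/2$, and whose reach is at least $r$ times a constant independent of $\varepsilon$. For small $\varepsilon$ these four leaves enclose $x$ inside $B(x,r)$. Since $\Gamma$ cannot cross them and $r$ is arbitrarily small, this is impossible.

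So $Z$ is locally compact and contains no nontrivial continuum, and is therefore zero-dimensional. A finite union of closed zero-dimensional sets is zero-dimensional, and such a set does not disconnect a connected surface \cite[Chapters II and IV]{HW41}. Consequently the identity theorem holds on connected surfaces for continuous functions which are analytic off such a set.

\emph{Step 3: the scatterers are invisible to $h$.} Let $\ell$ be an oriented line meeting the interior of a scatterer $O$. Let $g_O^-(\ell)$ be the value of $h$ at the collision on $O$ with incoming line $\ell$. Let $g_O^+(\ell)$ be the value of $h+f$ at the collision on $O$ with outgoing line $\ell$. These functions are defined on a connected surface of lines, and by Step 2 the identity theorem applies to them. The coboundary equation says that $g_O^+(\ell)=g_{O'}^-(\ell)$ whenever $\ell$ carries a flight from $O$ to $O'$.

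Choose a line $\ell_0$ tangent to $O$ such that the preceding and following scatterers, $O_0$ and $O_1$, are met transversally. On nearby lines which miss $O$ we have $g^+_{O_0}=g^-_{O_1}$. By the identity theorem this holds on a full neighbourhood of $\ell_0$. On nearby lines which enter $O$ we therefore have
\[g_O^-=g_{O_0}^+=g_{O_1}^-=g_O^+.\]
A second use of the identity theorem gives $g_O^-=g_O^+$ on their whole domain.

Hence $g_O^-(\ell)$ is the same for all scatterers $O$ whose interior $\ell$ meets. This is immediate for lines with no tangencies, and follows for the others by continuity. We obtain a continuous function of $\ell$ which is invariant under $\mathbb{Z}^2$. For an irrational direction the $\mathbb{Z}^2$-translates of a line are dense among its parallels, so this function depends only on the direction of $\ell$. By continuity $h=g(\theta^-)$ on $\inte M$ for a continuous function $g$, and $f=g(\theta^+)-g(\theta^-)$. Finally, $(\theta^-,\theta^+)$ are local analytic coordinates on $\inte M$, so fixing $\theta^+$ shows that $g$ is analytic.
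\end{proof}

\begin{thebibliography}{99}

\bibitem{BSC91} L.~A. Bunimovich, Ya.~G. Sinai and N.~I. Chernov, Statistical properties of two-dimensional hyperbolic billiards, \emph{Russian Math. Surveys} 46 (1991), no.~4, 47--106.

\bibitem{Ca89} L.~A. Caffarelli, Interior a priori estimates for solutions of fully non-linear equations, \emph{Ann. of Math.} 130 (1989), 189--213.

\bibitem{Ca64} S. Campanato, Propriet\`a di una famiglia di spazi funzionali, \emph{Ann. Scuola Norm. Sup. Pisa} 18 (1964), 137--160.

\bibitem{Ch06} N. Chernov, Regularity of local manifolds in dispersing billiards, \emph{Math. Phys. Electron. J.} 12 (2006), paper 1.

\bibitem{CM06} N. Chernov and R. Markarian, \emph{Chaotic Billiards}, Math. Surveys Monogr. 127, Amer. Math. Soc., 2006.

\bibitem{DL25} M.~F. Demers and C. Liverani, Central limit theorem for sequential dynamical systems, arXiv:2502.07765.

\bibitem{DZ11} M.~F. Demers and H.-K. Zhang, Spectral analysis of the transfer operator for the Lorentz gas, \emph{J. Mod. Dyn.} 5 (2011), 665--709.

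\bibitem{HW41} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton Univ. Press, 1941.

\bibitem{Jo88} J.-L. Journ\'e, A regularity lemma for functions of several variables, \emph{Rev. Mat. Iberoamericana} 4 (1988), 187--193.

\bibitem{Ka80} A. Katok, Lyapunov exponents, entropy and periodic orbits for diffeomorphisms, \emph{Publ. Math. IH\'ES} 51 (1980), 137--173.

\bibitem{Li71} A.~N. Liv\v{s}ic, Homology properties of $Y$-systems, \emph{Math. Notes} 10 (1971), 758--763.

\bibitem{Li72} A.~N. Liv\v{s}ic, Cohomology of dynamical systems, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 36 (1972), 1296--1320.

\bibitem{Ll92} R. de la Llave, Smooth conjugacy and S-R-B measures for uniformly and non-uniformly hyperbolic systems, \emph{Comm. Math. Phys.} 150 (1992), 289--320.

\bibitem{Ll97} R. de la Llave, Analytic regularity of solutions of Livsic's cohomology equation and some applications to analytic conjugacy of hyperbolic dynamical systems, \emph{Ergodic Theory Dynam. Systems} 17 (1997), 649--662.

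\bibitem{LMM86} R. de la Llave, J.~M. Marco and R. Moriy\'on, Canonical perturbation theory of Anosov systems and regularity results for the Livsic cohomology equation, \emph{Ann. of Math.} 123 (1986), 537--611.

\bibitem{Mo25} I.~D. Morris, General real measurable Liv\v{s}ic regularity via transfer operators, arXiv preprint, March 2025.

\bibitem{Mo56} J. Moser, The analytic invariants of an area-preserving mapping near a hyperbolic fixed point, \emph{Comm. Pure Appl. Math.} 9 (1956), 673--692.

\bibitem{NS03} M. Nicol and A. Scott, Liv\v{s}ic theorems and stable ergodicity for group extensions of hyperbolic systems with discontinuities, \emph{Ergodic Theory Dynam. Systems} 23 (2003), 1867--1889.

\bibitem{NT07} M. Nicol and A. T\"or\"ok, Whitney regularity for solutions to the coboundary equation on Cantor sets, \emph{Math. Phys. Electron. J.} 13 (2007).

\bibitem{Po05} M. Pollicott, Local H\"older regularity of densities and Livsic theorems for non-uniformly hyperbolic diffeomorphisms, \emph{Discrete Contin. Dyn. Syst.} 13 (2005), 1247--1256.

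\bibitem{Si70} Ya.~G. Sinai, Dynamical systems with elastic reflections, \emph{Russian Math. Surveys} 25 (1970), no.~2, 137--189.

\bibitem{St79} J.-O. Str\"omberg, Bounded mean oscillation with Orlicz norms and duality of Hardy spaces, \emph{Indiana Univ. Math. J.} 28 (1979), 511--544.

\end{thebibliography}

\end{document}
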